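\documentclass[aps,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{Pr}}
\newcommand{\tr}{\mathrm{tr}\,}

\begin{document}

\title{Generation and limits of surface correlations with discrete heights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how many atomic layers a random surface with integer heights
must span in order to have a prescribed roughness correlation function. In
any dimension, and for any summable correlator with a positive power
spectrum, the minimal number is the inverse square root of the geometric mean
of the normalized spectrum, up to a power of a length that characterizes the
correlator. The lower bound holds however the surface is produced. The upper
bound is reached by an explicit generator that needs no solvable lattice
model. A Gaussian correlator with a radius of $r$ lattice steps in $d$
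dimensions requires $\exp(d\pi^2r^2/12)$ layers, up to a power of $r$. The
usual power law correlator requires a number of layers exponential in $r$. We
also find how these numbers fall when an error is allowed. If the height range
$M$ is at most a power of $r$, the smallest error for either correlator is of
the exact order $M^{-2}$.
\end{abstract}

\maketitle

\section{Introduction}

The heights of crystal faces, ultrathin films, and etched mirrors change in
discrete steps. Scattering by such surfaces is nevertheless calculated, as a
rule, with correlation functions borrowed from the theory of continuous
roughness. Below we find out when this is consistent.

Escobar and Meyerovich \cite{em} studied the identification of roughness
correlators by generating surfaces with known correlations and analyzing them
as if they had been measured. They found that a good fit does not guarantee
good values of the observables unless the shape of the correlator is known
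independently. Such tests need reference surfaces. For continuous heights,
Ref.~\cite{em} produces any correlator. For integer heights it has to rely on
solvable lattice models, essentially on the Ising chain with its exponential
correlator. Two questions were left open there. Can an arbitrary correlator be
generated with integer heights? Does discreteness restrict the possible
correlators?

Much of what is known concerns two levels. The correlators of binary fields
are described by an infinite family of inequalities \cite{mcmillan}. The
simplest of them, the triangle inequality, already excludes correlators that
are too smooth at the origin (see Refs.~\cite{matheron,emery2}). Emery and
Lantu\'ejoul \cite{emery1} recently extended this description to other sets of
values. It again consists of infinitely many inequalities, whose constants are
in general hard to compute. It is also known that equally spaced levels can
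approximate any covariance matrix as their number grows \cite{navascues}.
Borichev, Sodin, and Weiss \cite{bsw} proved that a finitely valued stationary
sequence is periodic if its spectrum has a gap or a sufficiently deep zero, and
asked for further restrictions. Their theorems do not apply to the common
roughness correlators, whose spectra are strictly positive.

On the constructive side there are filtering methods for binary sequences
\cite{izrailev}, transformed Gaussian fields \cite{jia}, and integer
autoregressions \cite{weiss1,weiss2}. Closest to our generator is dithered
noise shaping in digital audio. There the rounding error is made white with
variance $1/4$ and is colored by a feedback filter \cite{lipshitz}, whose
logarithmic average obeys the constraint of Gerzon and Craven \cite{gerzon}.
That constraint concerns one class of algorithms. The entropy bounds for
coarse quantization \cite{krahmer} concern the encoding of whole classes of
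signals. To our knowledge, none of these results gives the number of levels
required by a given correlator.

We use the following notation. The sites $x$ form the lattice $\mathbb Z^d$.
A \emph{surface} is an integer-valued random field $y(x)$ with a constant mean
$\mu$ and a translation invariant correlation function
\begin{equation}
\zeta(x)=\E[u(x')u(x'+x)],\qquad u=y-\mu,\qquad 0<\zeta(0)<\infty .
\end{equation}
Neither ergodicity nor Gaussian statistics is assumed. The \emph{height range}
$M$ is the length of the shortest fixed interval that contains all the heights
with probability one, so that the surface spans $M+1$ layers.

The variance alone is not a useful measure of size: multiplying a surface with
$\mu=0$ by an independent variable equal to $0$ or $1$ reduces $\zeta$ by any
factor. To cover unbounded heights we use instead
\begin{equation}
\ell_4^2=\sup_x\E u^4(x)/\zeta(0),\qquad 1/2\le\ell_4\le M. \label{l4}
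\end{equation}
For Gaussian statistics $\ell_4^2$ would equal $3\zeta(0)$. The upper bound in
Eq.~(\ref{l4}) follows from $|u|\le M$. For the lower one, take an independent
copy $y'$ of $y(x)$. Since $y-y'$ is an integer,
$2\zeta(0)=\E(y-y')^2\le\E(y-y')^4\le8\E u^4$.

Let $\varphi$ be the desired correlator, $\varphi(0)=1$, with the power
spectrum $\psi(q)=\sum_x\varphi(x)e^{-iq\cdot x}$. A surface reproduces
$\varphi$ with \emph{accuracy} $\varepsilon$ if, for some amplitude $\ell>0$,
\begin{equation}
|\zeta(x)/\ell^2-\varphi(x)|\le\varepsilon\quad\text{for all }x. \label{acc}
\end{equation}
Let $M^*$ and $\ell_4^*$ be the infima of $M$ and $\ell_4$ over all such
surfaces. Angular brackets denote the average over the Brillouin zone
$[-\pi,\pi]^d$, and $G[f]=\exp\langle\ln f\rangle$ is the geometric mean. Our
main result is
\begin{equation}
\ln M^*=-\tfrac12\langle\ln(\psi+\varepsilon)\rangle+O(\ln\Lambda),
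\label{main}
\end{equation}
and the same for $\ell_4^*$. It includes the exact case $\varepsilon=0$. The
length $\Lambda$ is defined in Eq.~(\ref{Lambda}). For the common correlators
it is at most a power of the correlation radius.

We start (Section II) with the generators, which adapt noise shaping to
surfaces of any dimension. Section III contains the principal new ingredient,
an inequality obeyed by every surface, and completes the proof of
Eq.~(\ref{main}). In Section IV we apply the results to the correlators used in
Ref.~\cite{em}. Section V deals with the probing of the surfaces, and Section
VI gives the conclusions. The letters $c$ and $C$ stand for positive constants
that depend only on $d$ unless indicated otherwise.

\section{Generation of rough surfaces with discrete heights}

\subsection{Exact generation of an arbitrary correlator}

The elementary step is to draw an integer with a given mean $p$ and a given
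variance $v\ge1/4$. Write $p=k+s$ with integer $k$ and $|s|\le1/2$, and choose
\begin{equation}
\Prob(y=k\pm1)=\tfrac12\left(\tfrac12\pm s\right)^2,\qquad
\Prob(y=k)=\tfrac34-s^2. \label{three}
\end{equation}
This is rounding with triangular dither \cite{lipshitz}. The error $\xi=y-p$
satisfies
\[
\E\xi=0,\quad \E\xi^2=\tfrac14,\quad
\E\xi^4=\tfrac14-\tfrac32s^2+3s^4\le\tfrac14,\quad |\xi|\le\tfrac32 .
\]
If $w=v-1/4>0$, put $j=\lceil\sqrt w\,\rceil$ and add an independent integer
that takes each of the values $\pm j$ with probability $w/2j^2$ and is zero
otherwise. Its variance is $w$ and its fourth moment is $wj^2\le w+4w^2$. The
total error then obeys
\begin{equation}
\E\xi=0,\qquad \E\xi^2=v,\qquad
\E\xi^4\le\tfrac14+\tfrac52w+4w^2\le5v^2. \label{mom}
\end{equation}

Let $\zeta$ be a correlator with a spectral density $S$. Order the sites of a
finite sample lexicographically, and write $x\succ0$ if the first nonzero
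coordinate of $x$ is positive. Factorize the desired covariance matrix as
\[
\Sigma=B\,\mathrm{diag}(v_1,v_2,\dots)\,B^T,
\]
where $B$ is lower triangular with a unit diagonal. The pivot $v_j$ is the
least mean square error in the linear prediction of the $j$th height from the
preceding ones. In other words, it is the minimum of $\langle|W|^2S\rangle$
over the polynomials
\begin{equation}
W(q)=1+\sum_{x\succ0}W_xe^{-iq\cdot x} \label{W}
\end{equation}
in which $W_x=0$ unless the site $x_j-x$ belongs to the sample. Jensen's
formula, applied to the variables $e^{-iq_1},\dots,e^{-iq_d}$ in turn, gives
$\langle\ln|W|\rangle\ge0$. The inequality of the arithmetic and geometric
means then yields the classical bound \cite{szego,helson}
\begin{equation}
v_j\ge G[S]. \label{pivot}
\end{equation}

Suppose that $G[S]\ge1/4$. Then we can generate the heights one after another,
as in sequential sampling of lattice points \cite{klein}. At step $j$ we draw
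the integer $y_j$ with variance $v_j$ and mean $p_j$, where
\begin{equation}
p_j=\mu+\sum_{i<j}B_{ji}\xi_i,\qquad \xi_j=y_j-p_j . \label{rec}
\end{equation}
Whatever the earlier heights are, $\xi_j$ obeys Eq.~(\ref{mom}) with $v=v_j$.
Hence $\E\xi_i\xi_j=v_j\delta_{ij}$. Since $u=B\xi$, the covariance of the
heights is exactly $\Sigma$.

The fourth moment is also controlled. Write one height $u$ as a sum of the
terms $z_i=B_{ji}\xi_i$, with variances $a_i$ and partial sums $U_i$. Using
Eq.~(\ref{mom}) and $4|Uz^3|\le2U^2z^2+2z^4$, we get
\[
\E U_i^4-\E U_{i-1}^4\le8a_i\sum_{i'<i}a_{i'}+15a_i^2 .
\]
Summation gives $\E u^4\le15\zeta^2(0)$.

To obtain an infinite surface, we generate growing cubes, move a uniformly
chosen site to the origin, and take a weak limit along a subsequence. The bound
on $\E u^4$ ensures that such a limit exists and that the first two moments
converge. The limit is strictly stationary and integer-valued. We have shown
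the following.

\begin{theorem}
If $G[S]\ge1/4$, the recursion (\ref{rec}) produces integer heights with any
mean $\mu$ and with exactly the correlator $\zeta$ on any finite sample. There
is also a strictly stationary surface with this mean and correlator, and with
$\ell_4^2\le15\zeta(0)$.
\end{theorem}

The threshold $1/4$ cannot be lowered. Indeed, $\zeta=v\delta_{x,0}$ has
$G[S]=v$, and an integer with mean $1/2$ has a variance of at least $1/4$.

As an example, take $\zeta(x)=4e^{-|x|/2}$ in one dimension, for which plain
rounding was found to be only qualitatively adequate in Ref.~\cite{em}. Here
$G[S]=4(1-e^{-1})>1/4$. The exact generator uses $p_1=\mu$, $v_1=4$, and then
$p_j=\mu+e^{-1/2}(y_{j-1}-\mu)$, $v_j=4(1-e^{-1})$.

\subsection{Surfaces with a bounded number of layers}

Let $f>0$ be an even function on the zone with an absolutely convergent Fourier
series. We denote by $\|\cdot\|$ the sum of the moduli of the Fourier
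coefficients; this norm is submultiplicative. By the Wiener--L\'evy theorem,
the series $\ln f=\sum_xc_xe^{-iq\cdot x}$ also converges absolutely. Define
$\Lambda=\Lambda[f]$ as the least integer $\Lambda\ge2$ such that
\begin{equation}
\sum_{x\ne0}|c_x|\le\Lambda,\qquad\sum_{|x|_\infty>\Lambda}|c_x|\le1 .
\label{Lambda}
\end{equation}
Put $G=G[f]=e^{c_0}$ and introduce the usual spectral factor
\begin{equation}
H(q)=\exp\Big(\sum_{x\succ0}c_xe^{-iq\cdot x}\Big)
=1+\sum_{x\succ0}h_xe^{-iq\cdot x},\qquad |H|^2=f/G. \label{H}
\end{equation}

We now run the recursion (\ref{rec}) in a cube with $B_{xx'}=h_{x-x'}$ and all
$v_j=1/4$, using only the rule (\ref{three}). Then $|u|\le\frac32\|H\|$
everywhere. Away from the boundary the covariance tends to the one with the
spectrum $|H|^2/4$. The limit described above is therefore a strictly
stationary surface with
\begin{equation}
S=f/4G,\qquad M\le3\|H\|. \label{MH}
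\end{equation}

It remains to estimate $\|H\|$. Let $\tau$ be the part of the exponent in
Eq.~(\ref{H}) with $|x|_\infty\le\Lambda$. Then $\|\tau\|\le\Lambda/2$, and the
rest of the exponent has a norm of at most $1/2$. Hence
\begin{equation}
e^{-1}f/G\le|e^\tau|^2\le ef/G. \label{tau}
\end{equation}
The polynomials $W_\pm=\sum_{k=0}^{2\Lambda}(\pm\tau)^k/k!$ have the form
(\ref{W}) and contain only harmonics with $|x|_\infty\le2\Lambda^2$. They
satisfy
\[
\|W_\pm-e^{\pm\tau}\|\le\sum_{k>2\Lambda}\frac{(\Lambda/2)^k}{k!}
\le e^{-2\Lambda}e^{e\Lambda/2}\le e^{-\Lambda/2}\le|e^{\pm\tau}|,
\]
so that $|W_\pm|\le2|e^{\pm\tau}|$. With Eq.~(\ref{tau}) this gives
\begin{equation}
\langle|W_+|^2\rangle\le4e\langle f\rangle/G,\qquad
\langle|W_-|^2f\rangle\le4eG. \label{Wpm}
\end{equation}
We have $\|H\|\le e^{1/2}(\|W_+\|+1)$, and $W_+$ has at most $(5\Lambda^2)^d$
terms. The Cauchy--Schwarz inequality and $\langle f\rangle\ge G$ now yield
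\begin{equation}
\max f\le G\|H\|^2\le64(5\Lambda^2)^d\langle f\rangle . \label{Hbound}
\end{equation}

The second inequality (\ref{Wpm}) controls a determinant that we will need
below. Let $T_n[f]$ be the covariance matrix with the spectrum $f$ on a cube of
side $n=4d\Lambda^3$. Its determinant is the product of its pivots. At all but
a fraction $\theta\le4d\Lambda^2/n=1/\Lambda$ of the sites, the filter $W_-$
fits into the cube, and the pivot is at most $4eG$. At the other sites the
pivot is at most $\langle f\rangle\le e^\Lambda G$. Therefore
\begin{equation}
(\det T_n[f])^{1/n^d}\le4eG\,e^{\theta\Lambda}<30\,G,\qquad n=4d\Lambda^3.
\label{det}
\end{equation}

\section{Restrictions on the correlation functions}

\subsection{An inequality for all surfaces}

When $G$ is small, the above generators need very many layers. We now show that
no other method can avoid this. A small determinant forces the heights to obey
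an exact linear relation almost everywhere. Profiles that obey such a relation
form a subspace of low dimension, which cannot carry the variance of the
surface. The variance must then come from rare and very large heights.

Consider any surface. Let $T_n$ be the matrix $\zeta(x-x')/\zeta(0)$ on a cube
of side $n$, and let $\lambda_n$ be its largest eigenvalue. Put $N=n^d$, and
suppose that the numbers $\Delta>0$ and $m$ satisfy
\begin{equation}
\det T_n\le\Delta^{N},\qquad m\ge2dn\lambda_m. \label{hyp}
\end{equation}

We first find the relation. The unit ball in $\mathbb R^N$ contains a cube of
side $2/\sqrt N$. The closed symmetric convex set $\{P:P^TT_nP\le N\Delta\}$
therefore has a volume of at least $2^N$. By Minkowski's convex body theorem it
contains a nonzero integer vector $P$. (This use of the theorem goes back to
Hilbert \cite{hilbert}; for a recent application to band-limited signals see
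Ref.~\cite{romero}.) Let $Q$ be the difference between $P$ and its translate by
one step along the first axis. This is a nonzero integer array with zero sum,
supported in a cube of side $n+1$. The quantity
\[
Z(x)=\sum_{x'}Q(x')\,y(x+x')=\sum_{x'}Q(x')\,u(x+x')
\]
is an integer, and so
\begin{equation}
\Prob[Z(x)\ne0]\le\E Z^2(x)\le4\zeta(0)P^TT_nP\le4\zeta(0)\,n^d\Delta .
\label{Z}
\end{equation}

Next, take a cube $V$ of side $m$. It contains $(m-n)^d$ cubes of side $n+1$,
and with them the same number of translates of $Q$. Let $\mathcal A$ be the
event that all the corresponding $Z(x)$ vanish, and let $\mathcal B$ be its
complement. By Eq.~(\ref{Z}),
\begin{equation}
\Prob(\mathcal B)\le4\zeta(0)(mn)^d\Delta . \label{bad}
\end{equation}
The translates of $Q$ are linearly independent, because a product of nonzero
polynomials is nonzero. The projector $\Pi$ onto their orthogonal complement in
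$\mathbb R^V$ is nonrandom and has the rank
\[
m^d-(m-n)^d\le dn\,m^{d-1}.
\]
On the event $\mathcal A$ the restriction of $u$ to $V$ satisfies $u=\Pi u$.
Consequently, by Eq.~(\ref{hyp}),
\[
\sum_{x\in V}\E[u^2(x)1_{\mathcal A}]\le\E|\Pi u|^2=\zeta(0)\,\tr(\Pi T_m)
\le\zeta(0)\lambda_m\,dn\,m^{d-1}\le\tfrac12\zeta(0)m^d .
\]

At least half of the total variance $\zeta(0)m^d$ thus comes from the event
$\mathcal B$. For some site $x$ we have
\[
\tfrac14\zeta^2(0)\le\left(\E[u^2(x)1_{\mathcal B}]\right)^2
\le\E u^4(x)\,\Prob(\mathcal B)\le4\ell_4^2\,\zeta^2(0)(mn)^d\Delta .
\]
The amplitude cancels, and we arrive at a restriction on the shape of the
correlator.

\begin{theorem}
For every surface and all $n$, $m$, $\Delta$ that satisfy Eq.~(\ref{hyp}),
\begin{equation}
M^2\ge\ell_4^2\ge\frac1{16\,(mn)^d\,\Delta}. \label{ineq}
\end{equation}
\end{theorem}

The proof uses only the heights in $V$. The restriction therefore applies also
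to finite samples of side $m$.

\subsection{The minimal number of layers}

Let $\varphi$ be summable, let $0\le\varepsilon\le1/2$, and suppose that
$f=\psi+\varepsilon$ is strictly positive. Write $G=G[f]$ and
$\Lambda=\Lambda[f]$, and note that $\langle f\rangle\le3/2$.

The surface (\ref{MH}) has the correlator
$\ell^2(\varphi+\varepsilon\delta_{x,0})$ with $\ell^2=1/4G$, so it satisfies
Eq.~(\ref{acc}). By Eq.~(\ref{Hbound}) its range is at most
$C\Lambda^dG^{-1/2}$.

Conversely, take any surface that satisfies Eq.~(\ref{acc}). Then
$\zeta(0)\ge\ell^2/2$. On a cube of side $k$ the matrix of the errors
$\zeta/\ell^2-\varphi$ has an operator norm of at most $k^d\varepsilon$. Thus,
in the sense of quadratic forms,
\begin{equation}
T_k\le2\left(T_k[\psi]+k^d\varepsilon I\right)\le2k^d\,T_k[f]. \label{forms}
\end{equation}
Choose $n=4d\Lambda^3$ and $m=\lceil4dn(1+\max f)\rceil$. By
Eq.~(\ref{Hbound}), $m\le C\Lambda^{2d+3}$.

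If $m^d\varepsilon\le1$, Eq.~(\ref{forms}) gives $\lambda_m\le2(\max f+1)$.
Together with Eq.~(\ref{det}) it shows that the conditions (\ref{hyp}) hold
with $\Delta=60n^dG$. Theorem 2 then gives
\[
\ell_4^2\ge\frac1{960\,m^dn^{2d}\,G}.
\]
If $m^d\varepsilon>1$, then $G\ge\varepsilon>m^{-d}$, and the same inequality
follows from $\ell_4\ge1/2$. Since $m^dn^{2d}\le C\Lambda^{d(2d+9)}$, we obtain
Eq.~(\ref{main}) in the following precise form.

\begin{theorem}
Let $\varphi$ be a summable correlator on $\mathbb Z^d$ with $\varphi(0)=1$.
Let $0\le\varepsilon\le1/2$ and $\psi+\varepsilon>0$. Put
$G=G[\psi+\varepsilon]$ and $\Lambda=\Lambda[\psi+\varepsilon]$. Then
\begin{equation}
c\,\Lambda^{-d(d+5)}\,G^{-1/2}\le\ell_4^*\le M^*\le C\,\Lambda^{d}\,G^{-1/2}.
\label{two}
\end{equation}
\end{theorem}

Some power of $\Lambda$ in the lower bound is unavoidable. The Ising chain has
$\varphi=e^{-|x|/r}$ and $M=1$. For this correlator $G=1-e^{-2/r}$ and
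$c_x=e^{-|x|/r}/|x|$ at $x\ne0$. At large $r$ we have $\Lambda=O(r)$ and
$M^*G^{1/2}\simeq(2/r)^{1/2}$. The order of the error term in Eq.~(\ref{main})
is thus the best possible.

\section{Applications to the common correlators}

Besides the exponential correlator, Ref.~\cite{em} uses the Gaussian and power
law functions
\[
\varphi_G=e^{-|x|^2/2r^2},\qquad\varphi_{PL}=(1+|x|^2/r^2)^{-3/2}.
\]
Here the correlation radius $r$ is measured in lattice (scanning) steps.

\subsection{Exact Gaussian correlations}

For $\varphi_G$ everything can be made explicit. Take first $d=1$ and put
$t=e^{-1/2r^2}$. Jacobi's triple product,
\[
\psi(q)=\prod_{k\ge1}(1-t^{2k})\,|1+t^{2k-1}e^{-iq}|^2,
\]
shows that
\begin{equation}
G=\prod_{k\ge1}(1-t^{2k}),\qquad H(q)=\prod_{k\ge1}(1+t^{2k-1}e^{-iq}).
\end{equation}
The coefficients of $H$ are positive, so that
$\ln\|H\|=\sum_{k\ge1}\ln(1+e^{-(k-1/2)/r^2})$. The function
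$\ln(1+e^{-s/r^2})$ is convex and decreasing, and its integral over $s>0$ is
$\pi^2r^2/12$. Comparing the sum with the integral, we get
\begin{equation}
\pi^2r^2/12-\tfrac12\ln2\le\ln\|H\|\le\pi^2r^2/12 . \label{HG}
\end{equation}
Equation (\ref{MH}) gives $M^*\le3e^{\pi^2r^2/12}$.

For the lower bound let $r\ge1$. Then
$\lambda_m\le\psi(0)\le1+\sqrt{2\pi}\,r\le3.51r$, and
$G=\psi(0)/\|H\|^2\le7.02\,r\,e^{-\pi^2r^2/6}$. Since
$t^{(i-j)^2}=t^{i^2}t^{j^2}t^{-2ij}$, the determinant reduces to that of
Vandermonde,
\[
\det T_n=\prod_{j=1}^{n-1}(1-t^{2j})^{n-j}.
\]
It follows that
\[
\ln\frac{\det T_n}{G^n}\le-\sum_{j\ge1}j\ln(1-t^{2j})
=\sum_{k\ge1}\frac1{4k\sinh^2(k/2r^2)}\le r^4\sum_{k\ge1}k^{-3}<1.21r^4 .
\]
We can therefore use Theorem 2 with
\[
n=\lceil1.21r^4\rceil\le2r^4,\qquad m=\lceil2n\psi(0)\rceil\le8nr,\qquad
\Delta=eG.
\]
Then $16mn\Delta\le10^4r^{10}e^{-\pi^2r^2/6}$. Hence, for $d=1$, $r\ge1$, and
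$\varepsilon=0$,
\begin{equation}
\frac{e^{\pi^2r^2/12}}{100\,r^5}\le\ell_4^*\le M^*\le3\,e^{\pi^2r^2/12}.
\label{G1}
\end{equation}

In $d$ dimensions $\psi$ and $H$ are products over the coordinates, and $T_n$
is a tensor power. With the same $n$, and with $G$ and $\psi(0)$ still denoting
the one-dimensional values, we take $\Delta=(eG)^d$ and
$m=\lceil2dn\psi^d(0)\rceil$. This gives
\begin{equation}
c\,r^{-d(d+9)/2}\,e^{d\pi^2r^2/12}\le\ell_4^*\le M^*\le3\,e^{d\pi^2r^2/12}.
\label{Gd}
\end{equation}
According to Eq.~(\ref{G1}), a range of $80$ suffices for a one-dimensional
profile with $r=2$. At $r=10$ the range must exceed $10^{28}$.

\subsection{Gaussian and power law correlations at finite accuracy}

Now let $d=1$ or $2$, $r\ge2$, and $L=\ln(1/\varepsilon)\in[2,\infty]$. Put
$\beta(k)=k^2/2$ for $\varphi_G$ and $\beta(k)=k$ for $\varphi_{PL}$, and define
\begin{equation}
F=\tfrac12\left\langle\min\{\beta(r|q|),L\}\right\rangle . \label{F}
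\end{equation}
We will show that $F$ is the leading term of $\ln M^*$ for all $r$ and
$\varepsilon$.

By Poisson summation, $\psi(q)=r^d\sum_{g\in\mathbb Z^d}\chi(r|q+2\pi g|)$. Up
to constant factors, $\chi(k)$ is $e^{-k^2/2}$ for $\varphi_G$. For
$\varphi_{PL}$ it is $e^{-k}$ if $d=2$ and $kK_1(k)$ if $d=1$; the latter is
comparable to $(1+k)^{1/2}e^{-k}$. In each case
$\chi(k')\le C\chi(k)e^{-(k'-k)/2}$ for $k'\ge k$. For $q$ in the zone, the
term with index $g$ is therefore at most $Ce^{-c|g|}$ times the term with
$g=0$. Thus
\begin{equation}
\ln\psi(q)=-\beta(r|q|)+O(\ln r). \label{lnpsi}
\end{equation}

To estimate $\Lambda$, we regard $\chi$ as a radial function on $\mathbb R^d$.
Direct differentiation, with $(kK_1)'=-kK_0$ and $(kK_1)''=kK_1-K_0$, gives
\[
|\nabla\chi|\le C(1+k)\chi,\qquad|\nabla^2\chi|\le C(1+k^2+k^{-d/2})\chi,
\]
with no delta function at the origin. After the summation over $g$ we have
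$|\nabla\psi|\le Cr^2\psi$ and $|\nabla^2\psi|\le Cr^4(1+|q|^{-d/2})\psi$.
Since $f=\psi+\varepsilon\ge\psi$, it follows that
\[
|\nabla^2\ln f|\le Cr^4(1+|q|^{-d/2})
\]
uniformly in $\varepsilon$. The right side is integrable in the power $3/2$.
The Hausdorff--Young inequality gives
$(\sum_x|x|^6|c_x|^3)^{1/3}\le Cr^4$, and H\"older's inequality gives, for
every $K\ge0$,
\[
\sum_{|x|>K}|c_x|\le Cr^4\Big(\sum_{|x|>K}|x|^{-3}\Big)^{2/3}
\le Cr^4(1+K)^{-2/3}.
\]
Hence $\Lambda\le Cr^6$. Theorem 3 and Eq.~(\ref{lnpsi}) now yield
\begin{equation}
\ln M^*=F+O(\ln r). \label{Fr}
\end{equation}

The error in Eq.~(\ref{Fr}) is too large when $r$ is large and the accuracy is
modest. Let $r\ge L^2$. The region where $\beta(r|q|)<L$ lies within
$|q|<L/r$, so that $L/2-1\le F\le L/2$. Keep only every $j$th site along each
axis, with $j=\lfloor r/L^2\rfloor$. This leaves a surface with the same
accuracy, no larger range, and a correlation radius between $L^2$ and $2L^2$.
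Equation (\ref{Fr}) for that radius gives $\ln M^*\ge L/2-O(\ln L)$.

The matching upper bound comes from the classical random phase method
\cite{rice}. Tile the lattice by cubes of side $n$ with a uniformly random
offset. In each cube take an independent wave $\sqrt2\cos(q\cdot x+\vartheta)$,
with a uniform phase $\vartheta$ and with $q$ drawn from the density
$\psi/(2\pi)^d$. The correlator of this field is
$\varphi(x)\prod_i\max(0,1-|x_i|/n)$. For large $n$ it differs from $\varphi$
by at most $\varepsilon/2$ everywhere. Multiply the field by
$\ell=(2\varepsilon)^{-1/2}$ and round each value independently by the rule
(\ref{three}). This adds $\ell^2(\varepsilon/2)\delta_{x,0}$ to the
correlator. Therefore
\begin{equation}
M^*\le2\varepsilon^{-1/2}+3. \label{round}
\end{equation}

We may thus replace the error in Eq.~(\ref{Fr}) by $O(\ln\min\{r,L\})$ in all
cases. Finally, $|q|\ge1$ on at least two thirds of the zone, so that
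$F\ge\frac13\min\{r,L\}$. The outcome is as follows.

\begin{theorem}
For the Gaussian and power law correlators in one and two dimensions,
\begin{equation}
\ln M^*=F+O\big(\ln(2+F)\big)
\end{equation}
uniformly in $r\ge2$ and $0\le\varepsilon\le e^{-2}$.
\end{theorem}

For example, for a one-dimensional Gaussian correlator and $L\le\pi^2r^2/2$,
\[
F=\frac L2\left(1-\frac{2\sqrt{2L}}{3\pi r}\right).
\]
The first term is the cost (\ref{round}) of independent rounding. The second is
the largest saving that any method can achieve, up to the logarithmic error.
For larger $L$ the value stays at $\pi^2r^2/12$. The results for
$\varepsilon=0$ are collected in Table I.

\begin{center}
\begin{tabular}{|c|c|c|}
\hline
correlator & $d=1$ & $d=2$\\ \hline
Gaussian & $\pi^2r^2/12$ & $\pi^2r^2/6$\\ \hline
power law & $\pi r/4$ & $\pi[\sqrt2+\ln(1+\sqrt2)]\,r/6$\\ \hline
exponential & $0$ & $0$\\ \hline
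\end{tabular}
\end{center}

\textbf{Table I.} The logarithm of the minimal height range for exact
reproduction of the correlator, up to $O(\ln r)$. The last row is the known
fact that two levels suffice for the exponential correlator \cite{emery2}.

\subsection{Surfaces of moderate height}

In the case of most physical interest, $M$ is at most a power of $r$. We can
then remove the logarithmic error as well. Let $D_s$ be the finite difference
with step $s$ along the first axis. Since $D_{js}$ is a sum of $j$ translates
of $D_s$, its power $D_{js}^k$ is a sum of $j^k$ translates of $D_s^k$.
Moreover, $|D_{js}^ky|\le2^{k-1}M$, and $|z|\le z^2$ for the integer
$z=D_s^ky$. Every surface therefore obeys
\begin{equation}
\E(D_{js}^ky)^2\le2^{k-1}M\,j^k\,\E(D_s^ky)^2 . \label{tri}
\end{equation}
For $k=M=1$ this is the triangle inequality of Ref.~\cite{matheron}.

For a surface that reproduces $\varphi_G$ or $\varphi_{PL}$ with accuracy
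$\varepsilon$, we have
\[
\left|\E(D_s^ky)^2/\ell^2-J(s/r)\right|\le4^k\varepsilon,\qquad
J(z)=\int\left(2\sin\frac{\kappa z}2\right)^{2k}\nu(\kappa)\,d\kappa .
\]
The probability density $\nu$ is proportional to $e^{-\kappa^2/2}$ or to
$|\kappa|K_1(|\kappa|)$. Hence $J(z)\le C_kz^{2k}$ for all $z$, and
$J(z)\ge b_k>0$ for $1/2\le z\le1$.

Let $0<\gamma\le1$ and $M\le(\gamma r)^k$. Choose
$s=\lfloor\gamma rM^{-1/k}\rfloor$ and $j=\lfloor r/s\rfloor$. Then
$1/2\le js/r\le1$ and $(\gamma/2)^k\le M(s/r)^k\le\gamma^k$. Equation
(\ref{tri}) becomes
\[
b_k-4^k\varepsilon\le2^{k-1}C_k\gamma^k+2^{k-1}(8/\gamma)^kM^2\varepsilon .
\]
We fix $\gamma=\gamma_k$ so small that the first term on the right is at most
$b_k/2$. This bounds $M^2\varepsilon$ from below. The opposite bound is
Eq.~(\ref{round}).

\begin{theorem}
For each integer $k\ge1$ there are $\gamma_k,c_k>0$ with the following
property. If $M\le(\gamma_kr)^k$, a surface of range $M$ can reproduce
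$\varphi_G$ or $\varphi_{PL}$ only with an accuracy $\varepsilon\ge c_k/M^2$.
For $M>3$ the accuracy $4/(M-3)^2$ can be attained within the range $M$.
\end{theorem}

In particular, the ``classical'' surfaces of Ref.~\cite{em}, with heights that
are large compared with one step but small compared with $r$, can have these
correlators only approximately. For them, dithered rounding is optimal up to a
constant factor.

\section{Probing and identifying the discrete surfaces}

A reference surface is useful only if its correlator can be seen in a single
large sample. Both generators of Section II have this property. In each of
them $u=B\xi$, where the errors obey Eq.~(\ref{mom}) conditionally on the
earlier steps. Let $\Sigma$ be the covariance of $u$. For a real symmetric
matrix $A$ put $K=B^TAB$. Then
\[
u^TAu-\E\,u^TAu=\sum_jK_{jj}(\xi_j^2-v_j)+2\sum_j\xi_j\sum_{i<j}K_{ij}\xi_i .
\]
Within each of the two sums over $j$, the terms are martingale differences and
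are therefore uncorrelated. Put
\[
\alpha_1=\sum_jK_{jj}^2v_j^2,\qquad\alpha_2=\sum_{i\ne j}K_{ij}^2v_iv_j,
\]
so that $\alpha_1+\alpha_2=\tr(A\Sigma A\Sigma)$. The first sum has a variance
of at most $4\alpha_1$, and the second has the variance $2\alpha_2$. Hence
\begin{equation}
\mathrm{Var}(u^TAu)\le\left(2\sqrt{\alpha_1}+\sqrt{2\alpha_2}\right)^2
\le6\,\tr(A\Sigma A\Sigma). \label{var}
\end{equation}
Since the second moments converge, the bound passes to the stationary limits
by Fatou's lemma. For a Gaussian surface with continuous heights the variance
is $2\,\tr(A\Sigma A\Sigma)$. Discreteness thus raises the variance of any
quadratic measurement by a factor of at most three.

Consider, for instance, a scan of $N$ sites that contains $N_x$ pairs with
separation $x$. Let $\zeta^{\exp}(x)$ be the average of $u(x')u(x'+x)$ over
these pairs. The corresponding matrix $A$ has an operator norm of at most
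$1/N_x$, and Eq.~(\ref{var}) gives
\begin{equation}
\E\,\zeta^{\exp}(x)=\zeta(x),\qquad
\mathrm{Var}\,\zeta^{\exp}(x)\le\frac{6N}{N_x^2}\sum_{x'}\zeta^2(x').
\end{equation}
The identification tests of Ref.~\cite{em} can therefore be carried out on
integer surfaces with exactly known correlators, in two dimensions as well as
in one.

The lower bounds bear on the analysis of measured profiles. They supply some
independent information about the correlator, and they need only the height
range of the surface. Under the conditions of Theorem 5, the true correlator
differs from the Gaussian or power law fitting function by at least
$c_k\ell^2/M^2$ at some separation, whatever the fitted amplitude $\ell$. No
increase in the size of the sample can remove this discrepancy. This
information does not settle the uncertainty in the long-range tails that was
emphasized in Ref.~\cite{em}.

\section{Summary and conclusions}

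We have answered the two questions on discrete roughness raised in
Ref.~\cite{em}. Every correlator whose spectrum has a positive geometric mean
can be generated exactly with integer heights at a sufficient amplitude, and no
lattice model is needed. Discreteness does restrict the correlators, through
the inequality (\ref{ineq}). For summable correlators with positive spectra the
two results match. In any dimension the minimal height range is
$G[\psi+\varepsilon]^{-1/2}$, up to a power of $\Lambda$. Some such power is
unavoidable, though we have not determined the best exponent.

The three common correlators give fits of similar quality, but they differ
greatly in their compatibility with discrete heights. The exponential one needs
two layers. The power law needs a number of layers exponential in $r$, and the
Gaussian a number exponential in $r^2$. For an atomic surface with a well
resolved correlation peak, the last two can serve only as approximations, whose
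best possible accuracy is given by Theorems 4 and 5.

\end{document}
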